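\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\fn}[1]{\widehat{\mathbf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\operatorname{mc}}

\begin{document}

\title{The Exact Cost of Exchanging Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

When a non-constructive proof in analysis is mined for a bound \cite{kohlenbach}, the bound is almost always primitive recursive. Kohlenbach has called this phenomenon proof-theoretic tameness \cite{tame}. Towsner \cite{T1} found a possible exception in the elementary theory of $L^1$. He studied the identity
\begin{equation}\label{eq:exchange}
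\lim_n\lim_p\int f_ng_p\,d\mu=\lim_p\lim_n\int f_ng_p\,d\mu
\end{equation}
for products $f_ng_p$ which converge weakly in each index. It is the main step in showing that the James space lacks local unconditional structure \cite{T2}. Assuming a single bound on the number of fluctuations of all rows and columns, he obtained a metastable form of \eqref{eq:exchange} with a bound of Ackermann type. He left aside general rates of metastability, and gave no lower bound.

Here we determine the cost of the exchange for general rates of metastability and for any number of limits. It turns out not to be tame: the finite form of the theorem is unprovable in Peano arithmetic.

Some uniformity is needed even for \eqref{eq:exchange} to be true. On $\N=\{1,2,\ldots\}$ with $\mu(\{i\})=2^{-i}$, take
\[f_n=\sum_{i<n}2^{i/2}1_{\{i\}},\qquad g_p=2^{p/2}1_{\{p\}}.\]
Both sequences converge in norm and all rows and columns of $(f_ng_p)$ are eventually constant, yet $\int f_ng_p\,d\mu$ is $1$ for $p<n$ and $0$ otherwise. So \cite[Theorem 1.1]{T1}, which is stated without the fluctuation bound, is false as written. The trouble is that $f_ng_p$ fluctuates without control while $p$ is still below $n$. We will therefore let the rate of metastability in each index depend on the smaller indices, but not on the larger ones.

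Uniform metastability says that certain trees are well-founded, and following \cite{T3} we call the convergence \emph{$\beta$-uniform} when these trees have heights less than $\beta$. Bounded fluctuations is the case $\beta=\omega$. The conclusion can be measured in the same way, by the tree of finite sets of indices on which the limits cannot yet be exchanged to within $\epsilon$. Put
\[\beta_1=\beta,\qquad\beta_{d+1}=\beta^{\beta_d}.\]
Theorems \ref{thm:upper} and \ref{thm:lower} together say:
\begin{quote}
Let $\beta$ be a countably infinite power of $\omega$. If a product of functions with $d$ indices in all converges weakly and $\beta$-uniformly in each index, then limits belonging to different factors can be exchanged $\beta_d$-uniformly. No smaller ordinal can replace $\beta_d$.
\end{quote}
The case $d=2$ gives the conclusion of the main theorem of \cite{T1} for arbitrary rates (Corollary \ref{cor:meta}). We need no moduli of continuity and no assumptions on the separate factors.

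In Section \ref{sec:bounds} we take $\beta=\omega$ and turn the ordinals into numbers. The bound on fluctuations of size $1/E$ used in \cite{T1} has the form $VE^2$. Replacing it by $V(m+E)^2$, where $m$ is the next smaller index, leads to the following statement, which we call $\mathrm{FE}_d$.
\begin{quote}
For all $V$ and $\epsilon>0$ there is an $N$ with the following property. Let $f_s$ and $g_p$ be measurable functions with $\|f_sg_p\|_1\leq1$, indexed by the $(d-1)$-element subsets and the elements of $\{1,\ldots,N\}$. Suppose that, whenever one of $d$ distinct indices runs through the gap between its neighbors, each integral $\int_\sigma f_sg_p\,d\mu$ makes at most $V(m+E)^2$ jumps of size $1/E$, for every $E$. Here $m$ is the lower neighbor, or $0$ if there is none. Then there are $x_1<\cdots<x_d\leq N$ with
\[\left|\int f_{x_1,\ldots,x_{d-1}}g_{x_d}\,d\mu-\int f_{x_2,\ldots,x_d}g_{x_1}\,d\mu\right|<\epsilon.\]
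\end{quote}
This statement is true, and the least $N$ grows exactly like the Hardy function $H_{\omega_d}$, up to a primitive recursive change of argument. For two limits this is the Ackermann function. It follows that $\mathrm{I}\Sigma_{d-1}$ does not prove $\mathrm{FE}_d$, and that Peano arithmetic does not prove $\forall d\,\mathrm{FE}_d$. Our examples use the dependence on $m$, so we do not claim that an Ackermannian bound is needed under the fully uniform assumption of \cite{T1}.

Independence results of this kind begin with Paris and Harrington \cite{PH}; see \cite{bovykin} for a survey. The role of $m$ above resembles that of regressive colorings in \cite{KM}. Our upper bound uses a tree in the style of Erd\H{o}s and Rado \cite{ER}, weighted by ordinals as in Ketonen and Solovay \cite{KS}. Its analytic part combines a gliding hump with the use of Hilbert's inequality for triangular matrices \cite{KP}, and the passage to Hilbert space was suggested by \cite{BW}. Recursion along trees was used for the dominated convergence theorem in \cite{ADR}. Our lower bound repeatedly compares Cantor normal forms, as in \cite{LN,FP}, and its shape is modeled on the recursive algorithms for the interior point problem \cite{BNSV,KLMNS}.

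\section{Families of Finite Sets}

\subsection{Notation}

We identify a finite subset of $\N$ with its increasing enumeration, write $[X]^d$ for the set of $d$-element subsets of $X$, and put $\max\emptyset=0$. A \emph{family} is a collection of finite subsets of $\N$. The natural sum of ordinals is $\oplus$. Functions are real valued, and we usually omit $d\mu$.

Throughout, $\beta$ is a fixed countably infinite power of $\omega$. The ordinals below $\beta$ are then closed under $\oplus$.

\subsection{Heights}

\begin{definition}
Let $Q_1\subseteq Q_2\subseteq\cdots$ be finite sets of ordinals. A \emph{labeling} of a finite set $A$ is a strictly decreasing map $o$ on $A$ with $o(x)\in Q_x$. The \emph{height} of a family is the least $\gamma$, if there is one, such that all its members have labelings from a single sequence of finite sets $Q_x\subseteq\gamma$. A family is \emph{small} if its height is less than $\beta$.
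\end{definition}

For instance, the sets with at most $r$ elements form a family of height $r$. Labels are convenient for calculation, and they give the usual notion.

\begin{lemma}\label{lem:rank}
A family has a height if and only if the tree of initial segments of its members is well-founded, and the height is then the rank of the root.
\end{lemma}
\begin{proof}
If the tree is well-founded, label $x\in A$ by the rank of $A\cap[1,x]$. Conversely, given the $Q_x$, send each nonempty node to the largest label its last element can receive. This decreases strictly under end extension.
\end{proof}

\begin{lemma}\label{lem:calc}
Let $\mathcal A,\mathcal A_0,\mathcal A_1,\ldots$ have height at most $\alpha$, and let $\mathcal B$ have height at most $\gamma$.
\begin{itemize}
\item[(a)] The sets $A\cup B$ with $A\in\mathcal A$ and $B\in\mathcal B$ form a family of height at most $\alpha\oplus\gamma$.
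\item[(b)] The sets $A$ which belong to $\mathcal A_m$ for some $m<\min A$ form a family of height at most $\alpha$.
\item[(c)] The unions of blocks $A_1<\cdots<A_r$ from $\mathcal A$ for which there are $b_t\in A_t$ with $\{b_1,\ldots,b_{r-1}\}\in\mathcal B$ form a family of height at most $\alpha\cdot(\gamma+1)$.
\item[(d)] Consider the finite sets $X$ such that $X\cup\{0\}$ can be made into a tree with root $0$ in which children exceed their parents, each nonempty set consisting of all children of a vertex is in $\mathcal A$, and each nonempty path from the root, with the root omitted, is in $\mathcal B$. If $\theta>\alpha$ is a power of $\omega$, these sets form a family of height at most $\theta^{\gamma+1}$.
\end{itemize}
\end{lemma}
\begin{proof}
In each case it will be clear that only finitely many labels are possible for a given $x$.

(a) Let $o_A(x)$ be the label of the last element of $A\cap[1,x]$, or $\alpha$ if there is none. Define $o_B(x)$ similarly, and use $o_A(x)\oplus o_B(x)$.

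(b) Allow at $x$ every label allowed there by one of $\mathcal A_0,\ldots,\mathcal A_x$.

(c) Give $x\in A_t$ the label $\alpha\cdot o(b_{t-1})+o_t(x)$, where $o_t$ labels $A_t$, $o$ labels $\{b_1,\ldots,b_{r-1}\}$, and $o(b_0)$ means $\gamma$.

(d) Put $r(0)=\gamma$, and let $r(v)$ be the largest label allowed at $v$ by $\mathcal B$ which is less than the value of $r$ at the parent of $v$. This exists, since along a path these values dominate any labeling of the path. Fix a labeling of each set of children. Let $c_x(v)$ be the label of the last child of $v$ in $[1,x]$, or $\alpha$ if there is none. Summing over vertices, put
\[o(x)=\bigoplus_{v\leq x}\theta^{r(v)}\cdot c_x(v)<\theta^{\gamma+1}.\]
When we reach a new vertex $x$ with parent $v$, the term $\theta^{r(v)}c$ is replaced by $\theta^{r(v)}c'\oplus\theta^{r(x)}\alpha$ with $c'<c$. Since $\theta^{r(x)}\alpha<\theta^{r(v)}$, this is less than $\theta^{r(v)}(c'+1)\leq\theta^{r(v)}c$. So $o$ decreases.
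\end{proof}

By (a), the unions of a bounded number of sets from a small family again form a small family.

\section{Sequences}

\subsection{Convergence}

\begin{definition}
A \emph{$d$-array} on $X\subseteq\N$ is a map $h$ from $[X]^d$ to the unit ball of some $L^1(\mu)$. A \emph{line} of $h$ is the sequence obtained by fixing all coordinates but $x_j$ and letting $x_j$ run through $X\cap(x_{j-1},x_{j+1})$, where $x_0=0$ and $x_{d+1}=\infty$. Its \emph{base} is $x_{j-1}$.

An \emph{$\epsilon$-jump set} of a line $(h_x)$ is a set $\{b_1,\ldots,b_v\}$, possibly empty, for which there are a measurable $\sigma$ and indices $a_1<b_1\leq a_2<b_2\leq\cdots\leq a_v<b_v$ of the line with
\[\left|\int_\sigma(h_{b_t}-h_{a_t})\right|\geq\epsilon\quad\text{for all }t.\]

For a class of arrays and $m\geq1$, let $\mathcal J_m$ be the family of all $1/m$-jump sets of their lines with base at most $m$. The class is \emph{$\beta$-uniform} if every $\mathcal J_m$ is small.
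\end{definition}

The family $\mathcal J_m$ has a height exactly when the corresponding sequences $\int_\sigma h_x$ are uniformly metastable: for each $F:\N\to\N$ there is an $M$ such that each sequence varies by less than $1/m$ on $[n,F(n)]$ for some $n\leq M$. Indeed, an infinite branch $B$ defeats the function sending $n$ to the second element of $B$ above $n$. Conversely, if $F$ has no bound $M$, there are arbitrarily long jump sets with $b_t\leq F^t(1)$, and K\"onig's lemma gives a branch. Thus every uniform rate of metastability is covered by some $\beta$.

Restricting an array to a subset of $X$ creates no new jump sets, and neither does fixing its last coordinate. We will assume that classes are closed under restriction.

\begin{definition}
A \emph{system} with $d$ indices on $X$ consists of positive integers with $k_1+\cdots+k_l=d$ and measurable functions $f^i_s$, for $1\leq i\leq l$ and $s\in[X]^{k_i}$, such that $\|f^1_{s_1}\cdots f^l_{s_l}\|_1\leq1$ for all $s_1,\ldots,s_l$. A \emph{shuffle} is a map $\pi:\{1,\ldots,d\}\to\{1,\ldots,l\}$ taking each value $i$ exactly $k_i$ times. It determines the array
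\[h^\pi(\vec x)=\prod_i f^i_{\{x_j\,\mid\,\pi(j)=i\}}.\]
A class $\mathfrak C$ of systems is $\beta$-uniform if the class of all these arrays is.

A tuple $\vec x$ is \emph{$\epsilon$-exchanging} if $|\int h^\pi(\vec x)-\int h^{\pi'}(\vec x)|<\epsilon$ for all shuffles $\pi,\pi'$. We write $\mathcal B_\epsilon(\mathfrak C)$ for the family of finite sets which carry a system from $\mathfrak C$ with no $\epsilon$-exchanging tuple.
\end{definition}

The shuffles correspond to the ways of interleaving the limits of the different factors. For the system $(f_n,g_p)$ there are two, with arrays $f_{x_1}g_{x_2}$ and $f_{x_2}g_{x_1}$.

\subsection{Uniform Integrability}

We use the following in place of the Vitali--Hahn--Saks theorem. It says that a line can only rarely put mass where its earlier terms were much smaller.

\begin{definition}
Let $h_x=u_xw$ be a line. A finite set $B$ of its indices is \emph{$\eta$-escaping} if, for all consecutive $a<b$ in $B$,
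\[\int_{A_b}|h_b|\geq\eta,\qquad\text{where }A_b=\Bigl\{|u_b|>2^a\max_{x\in B,\,x\leq a}|u_x|\Bigr\}.\]
\end{definition}

\begin{lemma}\label{lem:escape}
Let $0<\eta\leq1$. Deleting the first $c=\lceil\log_2(16/\eta)\rceil$ elements of an $\eta$-escaping set leaves an $\eta/4$-jump set. Hence, in a $\beta$-uniform class, the $\eta$-escaping sets of lines with base at most $m$ form a small family.
\end{lemma}
\begin{proof}
We may assume the set has more than $c$ elements. Let $b_0$ be the $c$-th and $b_1<\cdots<b_v$ the later ones, so $b_{t-1}\geq c+t-1$. For $0\leq i<t$,
\begin{equation}\label{eq:fresh}
\int_{A_{b_t}}|h_{b_i}|\leq2^{-b_{t-1}}\|h_{b_t}\|_1\leq2^{-t}\eta/8.
\end{equation}
Put $\Delta_t=h_{b_t}-h_{b_{t-1}}$, so that $\int_{A_{b_t}}|\Delta_t|\geq15\eta/16$. Let $\sigma_0=\emptyset$. The integrals of $\Delta_t$ over the two sets
\[(\sigma_{t-1}\setminus A_{b_t})\cup(A_{b_t}\cap\{\pm\Delta_t>0\})\]
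differ by $\int_{A_{b_t}}|\Delta_t|$, so one of these sets, $\sigma_t$, satisfies $|\int_{\sigma_t}\Delta_t|\geq15\eta/32$. The sets $\sigma_v$ and $\sigma_t$ differ only inside $\bigcup_{t'>t}A_{b_{t'}}$. By \eqref{eq:fresh}, the integral of $|\Delta_t|$ there is at most $\eta/8$. Therefore $|\int_{\sigma_v}\Delta_t|\geq\eta/4$ for every $t$.
\end{proof}

\subsection{Double Sequences}

In a Hilbert space, limits can be exchanged within a bounded number of steps.

\begin{lemma}\label{lem:hilbert}
For all $r,\Gamma,\eta$ there is an $L(r,\Gamma,\eta)$ with the following property. Suppose $W$ has $L(r,\Gamma,\eta)$ elements, and we are given at most $r$ kernels on $W\times W$, each of the form $K(n,p)=\langle u_n,v_p\rangle$ with $\|u_n\|^2,\|v_p\|^2\leq\Gamma$. Then there are $y<z$ in $W$ with $|K(y,z)-K(z,y)|<\eta$ for all the kernels.
\end{lemma}
\begin{proof}
Otherwise color each pair by a kernel for which this fails, together with the sign of the difference. By Ramsey's theorem, if $L$ is large enough there is a homogeneous set of size $\ell>\exp(1+\pi\Gamma/\eta)$, which we renumber $1,\ldots,\ell$. By Hilbert's inequality, the matrix with zero diagonal and entries $1/(n-p)$ has operator norm at most $\pi$. So
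\[\eta\ell(\ln\ell-1)\leq\eta\sum_{p<n}\frac1{n-p}\leq\Bigl|\sum_{n\neq p}\frac{\langle u_n,v_p\rangle}{n-p}\Bigr|\leq\pi\ell\Gamma,\]
a contradiction.
\end{proof}

We now isolate what happens when two adjacent limits trade places.

\begin{definition}
Let $1\leq j<d$. A pair $(h,h')$ of $d$-arrays on $X$ is an \emph{exchange at $j$} if, however the coordinates other than $x_j,x_{j+1}$ are fixed, there are measurable $f_y,g_y$, for $y\in X\cap(x_{j-1},x_{j+2})$, such that $\|f_yg_z\|_1\leq1$ for all $y,z$, and
\[h(\ldots,y,z,\ldots)=f_yg_z,\qquad h'(\ldots,y,z,\ldots)=f_zg_y\qquad(y<z).\]
When $j=d-1$ and the fixed coordinates are $s$, we fix one such choice of $(f_y,g_y)_y$ and call it a \emph{slice}, with base $\max s$.
\end{definition}

For a slice and any $m$ not less than its base, define
\[F_m=2^m\sum_{y\leq m}|f_y|,\qquad G_m=2^m\sum_{y\leq m}|g_y|,\]
where the sums are over indices of the slice, and
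\[K_m(n,p)=\int_{\{|f_n|\leq F_m\}\cup\{|g_p|\leq G_m\}}f_ng_p.\]
This discards only the set where both factors are large:
\begin{equation}\label{eq:error}
\left|\int f_ng_p-K_m(n,p)\right|\leq\int_{\{|f_n|>F_m\}\cap\{|g_p|>G_m\}}|f_ng_p|.
\end{equation}
Given a list of slices with base at most $m$, say that $y,z>m$ \emph{$\eta$-commute over $m$} if $|K_m(y,z)-K_m(z,y)|<\eta$ for each slice in the list. The next lemma uses only lines with base at most $m$, however large $y$ and $z$ are.

\begin{lemma}\label{lem:local}
Fix a $\beta$-uniform class of arrays, $m$, $r$, and $0<\eta\leq1$. Consider the finite sets $Z\subseteq(m,\infty)$ for which there is a list of at most $r$ slices from the class, defined on $Z$ and with base at most $m$, such that no two elements of $Z$ $\eta$-commute over $m$. These sets form a family of height at most $\beta^2$.
\end{lemma}
\begin{proof}
Cut $Z$ into consecutive blocks $Z_1<Z_2<\cdots$, and write $M_0=m$ and $M_t=\max Z_t$. With $M=M_{t-1}$, the block $Z_t$ is to have $L(r,2\cdot4^MM^2,\eta/5)$ elements, except that the last block may be shorter. By Lemma \ref{lem:calc}(b), the blocks lie in a fixed family of height at most $\omega$.

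Let $Z_t$ be a full block and $M=M_{t-1}$. We claim that some $z_t\in Z_t$ and some slice satisfy
\begin{equation}\label{eq:claim}
\int_{\{|f_{z_t}|>F_M\}}|f_{z_t}|G_m>\eta/5\quad\text{or}\quad\int_{\{|g_{z_t}|>G_M\}}F_m|g_{z_t}|>\eta/5.
\end{equation}
If not, then for each slice and all $n,p\in Z_t$, the number $K_m(n,p)$ is within $2\eta/5$ of
\[\int f_n1_{\{|f_n|\leq F_m\}}\,g_p1_{\{|g_p|\leq G_M\}}+\int f_n1_{\{F_m<|f_n|\leq F_M\}}\,g_p1_{\{|g_p|\leq G_m\}}.\]
Divide the truncations of $f_n$ by $F_M$ and those of $g_p$ by $G_M$, with $0/0=0$. Each integral becomes an inner product, in $L^2(F_MG_M\,d\mu)$, of functions bounded by $1$. Since $\int F_MG_M\leq4^MM^2$, the sum is a kernel as in Lemma \ref{lem:hilbert} with $\Gamma=2\cdot4^MM^2$. That lemma then gives two elements of $Z_t$ which $\eta$-commute over $m$. This proves the claim.

Put $\eta'=\eta/(5\cdot4^m)$. Expanding $G_m$ or $F_m$ in \eqref{eq:claim}, we find an index $q\leq m$ of the slice with
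\[\int_{\{|f_{z_t}|>F_M\}}|f_{z_t}g_q|\geq\eta'\quad\text{or}\quad\int_{\{|g_{z_t}|>G_M\}}|f_qg_{z_t}|\geq\eta'.\]
Sort the $z_t$ into at most $2mr$ groups according to the slice, the index $q$, and the alternative which holds. Since $M_{t-1}$ bounds all the earlier $z_i$, each group is $\eta'$-escaping for a line $(f_zg_q)_{z>q}$ or $(f_qg_z)_{z>q}$, whose base is $q$. By Lemma \ref{lem:escape}, the set of all the $z_t$ lies in a fixed family of some height $\gamma<\beta$. Lemma \ref{lem:calc}(c) gives the bound $\omega\cdot(\gamma+1)\leq\beta^2$.
\end{proof}

\section{Exchanges}

\subsection{Removing One Limit}

We remove the limits one at a time, starting with the innermost. Once the last coordinate has been fixed, the exchanges at $d-1$ will fail only for a few values of the preceding coordinate. To carry these values through the induction, we allow a set of forbidden values in the statement.

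\begin{lemma}\label{lem:main}
Fix $d\geq1$, a $\beta$-uniform class of $d$-arrays, $r$, $0<\epsilon\leq1$, and small families $\mathcal D_0,\mathcal D_1,\ldots$. Call a finite set $X$ \emph{obstructed} if there are
\begin{itemize}
\item a list of at most $r$ exchanges between arrays on $X$ from the class, and
\item sets $D(t)\subseteq X$ with $D(t)\in\mathcal D_{\max t}$, for $t\in[X]^{d-1}$,
\end{itemize}
such that every $\vec x\in[X]^d$ satisfies either $x_d\in D(x_1,\ldots,x_{d-1})$ or $|\int h(\vec x)-\int h'(\vec x)|\geq\epsilon$ for some $(h,h')$ in the list. Then the obstructed sets form a family of height less than $\beta_d$.
\end{lemma}
\begin{proof}
By induction on $d$. When $d=1$ there are no exchanges, so $X=D(\emptyset)\in\mathcal D_0$.

Let $d\geq2$, let $X$ be obstructed, and put $\eta=\epsilon/3$. For $m<y<z$ with $y,z\in X$, say that $z$ \emph{follows $y$ over $m$} if
\begin{itemize}
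\item $z\notin D(t)$ for all $t\subseteq[1,m]$, and
\item $y$ and $z$ $\eta$-commute over $m$, for all the slices with base at most $m$ of the listed exchanges at $d-1$.
\end{itemize}
There are at most $r2^m$ such slices.

Build a tree with root $0$ by inserting the elements $z$ of $X$ in increasing order. Start $z$ at the root. When $z$ is at a vertex $m$ and follows some child $y$ of $m$ over $m$, move it to the least such $y$. When there is no such child, make $z$ a new child of $m$. We estimate the sets of children and the paths by families which do not depend on $X$ or on the obstruction.

\emph{Children.} The children of $m$ which lie outside all the sets $D(t)$ with $t\subseteq[1,m]$ contain no pair that $\eta$-commutes over $m$. There are at most $2^m$ such sets $D(t)$, all from $\mathcal D_0,\ldots,\mathcal D_m$. By Lemma \ref{lem:local} and Lemma \ref{lem:calc}(a), the set of children of $m$ lies in a family of height at most $\beta^2\oplus\beta$. By Lemma \ref{lem:calc}(b), one family of this height serves for all $m$.

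\emph{Paths.} Consider a path $0=y_0<y_1<\cdots<y_{l+1}<z$ and put $Y=\{y_1,\ldots,y_l\}$. By construction, $z$ follows $y_i$ over $y_{i-1}$ for $1\leq i\leq l+1$. In particular,
\begin{equation}\label{eq:allowed}
z\notin D(t)\quad\text{for all }t\in[Y]^{d-1}.
\end{equation}
For $s\in[Y]^{d-2}$, let $D'(s)$ be the set of $y\in Y$ above $\max s$ such that
\[\left|\int h(s,y,z)-\int h'(s,y,z)\right|\geq\epsilon\]
for some listed exchange at $d-1$. Suppose $y=y_i\in D'(s)$, and put $m=y_{i-1}\geq\max s$. For the corresponding slice,
\[\left|\int f_yg_z-\int f_zg_y\right|\geq3\eta\quad\text{and}\quad|K_m(y,z)-K_m(z,y)|<\eta.\]
So \eqref{eq:error} gives
\[\int_{\{|f_y|>F_m\}}|f_yg_z|\geq\eta\quad\text{or}\quad\int_{\{|g_y|>G_m\}}|f_zg_y|\geq\eta.\]
Since $m$ bounds the earlier elements of $Y$, the set $D'(s)$ is a union of at most $2r$ sets, each $\eta$-escaping for a line $(f_yg_z)_{y<z}$ or $(f_zg_y)_{y<z}$. These lines have base $\max s$. By Lemma \ref{lem:escape}, $D'(s)$ belongs to a fixed small family $\mathcal D'_{\max s}$.

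Fixing the last coordinate at $z$ turns each listed exchange at $j<d-1$ into an exchange between $(d-1)$-arrays on $Y$. The class of all arrays obtained by fixing last coordinates is $\beta$-uniform. By \eqref{eq:allowed} and the obstruction on $X$, these exchanges and the sets $D'(s)$ form an obstruction on $Y$. The inductive hypothesis therefore applies to $Y$. Adding back two points, we see that all paths lie in a fixed family of height $\gamma<\beta_{d-1}$.

Lemma \ref{lem:calc}(d) with $\theta=\beta^3$ now bounds the height of the obstructed sets by $\beta^{3\cdot(\gamma+1)}$. This is less than $\beta_d$, because $3\cdot(\gamma+1)<\gamma+\omega\leq\beta_{d-1}$.
\end{proof}

\subsection{Iterated Limits}

\begin{theorem}\label{thm:upper}
If $\mathfrak C$ is a $\beta$-uniform class of systems with $d$ indices then, for every $\epsilon>0$, the family $\mathcal B_\epsilon(\mathfrak C)$ has height less than $\beta_d$.
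\end{theorem}
\begin{proof}
We may assume $\epsilon\leq1$. Suppose $\pi'$ comes from $\pi$ by swapping two different values $\pi(j)$ and $\pi(j+1)$. Then $(h^\pi,h^{\pi'})$ is an exchange at $j$: let $g_y$ be the factor $\pi(j+1)$ with its free index set to $y$, and let $f_y$ be the product of the other factors, likewise. There are at most $d\cdot d!$ such pairs, and any two shuffles are joined by fewer than $d^2$ such swaps. Apply Lemma \ref{lem:main} with $\epsilon/d^2$ and $\mathcal D_m=\{\emptyset\}$.
\end{proof}

\begin{cor}
For a $\beta$-uniform system on $\N$, the iterated limit $\lim_{x_1}\cdots\lim_{x_d}\int h^\pi(\vec x)$ exists and does not depend on $\pi$.
\end{cor}
\begin{proof}
Suppose the limits in $x_{j+1},\ldots,x_d$ exist, but for some $x_1,\ldots,x_{j-1}$ the limit in $x_j$ does not. Then there are infinitely many jumps of some size $2\epsilon$. Taking $x_{j+1},\ldots,x_d$ successively large, any finite number of them form an $\epsilon$-jump set of a line with base $x_{j-1}$. This contradicts Lemma \ref{lem:rank}, so all the limits exist.

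Given $\epsilon$, choose an infinite $X$ growing so quickly that $\int h^\pi(\vec x)$ is within $\epsilon$ of its iterated limit for all $\pi$ and all $\vec x\in[X]^d$. By Theorem \ref{thm:upper} and Lemma \ref{lem:rank}, $X$ contains an $\epsilon$-exchanging tuple. So the limits differ by less than $3\epsilon$.
\end{proof}

\begin{cor}\label{cor:meta}
Let $\mathfrak C$ be a $\beta$-uniform class of systems $(f_n,g_p)$. For all $\epsilon>0$, $n$, and $F:\N\to\N$ there is an $N$ such that, for every system on $\N$ in $\mathfrak C$, there are $n\leq m<l\leq N$ with
\[\left|\int f_mg_a-\int f_bg_m\right|<\epsilon\quad\text{for all }a,b\in[l,F(l)].\]
\end{cor}
\begin{proof}
We may assume that $\epsilon\leq1$, that $F$ is increasing, and that $F(x)>x$. Let $X$ be a finite initial segment of $\{n,F(n),F^2(n),\ldots\}$. For $m\in X$, let $D(m)$ consist of those $l>m$ in $X$ for which $\int f_mg_a$ or $\int f_ag_m$ varies by at least $\epsilon/3$ as $a$ runs through $[l,F(l)]$. For each of the two lines, the jumps which witness this form a jump set. Giving $l$ the label of its jump, which lies in $Q_{F(l)}$, shows that $D(m)$ belongs to a fixed small family $\mathcal D_m$.

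By Lemma \ref{lem:main} with $\epsilon/3$, and Lemma \ref{lem:rank}, some such $X$ is not obstructed. So each system has $m<l$ in this $X$ with $l\notin D(m)$ and $|\int f_mg_l-\int f_lg_m|<\epsilon/3$. Take $N=\max X$.
\end{proof}

This contains the conclusion of the main theorem of \cite{T1}. In its notation, take $q=m$, $\fn{l}(k,r)=\max\{k,l\}$, and $\fn{s}(k,r)=\max\{r,l\}$. The function $F(l)$ is chosen to bound $l$ and the values of $\fn{k}$ and $\fn{r}$ at $(m,m,\fn{l},\fn{s})$ for all $m<l$.

\section{Lower Bounds}

From a descending sequence of ordinals we will build a system $(f_s,g_p)$ for which $\int f_sg_p$ detects whether $p$ lies below $s$ or above it. The points of the measure space will be intervals of ordinals. The function $f_s$ will be the indicator of a partition, and $g_p$ will select the part containing the $p$-th ordinal.

\subsection{Partitions of Ordinals}

Write ordinals in base $\beta$, as finite sums $\beta^{e_1}c_1+\cdots+\beta^{e_r}c_r$ with decreasing \emph{positions} $e_i$ and \emph{digits} $0<c_i<\beta$. Let $S(w)$ be the least set which contains $w$ and the positions of each of its members. It is finite, by induction on $w$.

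Let $P(w)$ be the set of ordinals $\beta^{e_1}c_1+\cdots+\beta^{e_{i-1}}c_{i-1}+\beta^{e_i}c$, with $1\leq c\leq c_i$, formed from the expansion of $w$. Its order type is less than $\beta$. When $\beta=\omega$ it is the sum of the digits of $w$.

For $z<w$, let $\delta(w,z)$ be the unique $e$ such that $w$ lies in the interval
\[I_e(z)=[z+\beta^e,z+\beta^{e+1}),\]
and put $\tau(w,z)=z+\beta^{\delta(w,z)}$.

\begin{lemma}\label{lem:digits}
Let $z<w$ and $e=\delta(w,z)$. Then $e\in S(w)$, and $\tau(w,z)$ is the least element of $P(w)$ above $z$. The ordinal $\tau(w,z)$ determines $e$ and the intervals $I_{e'}(z)$ for all $e'\geq e$.
\end{lemma}
\begin{proof}
Let $e$ be the highest position at which the expansions differ. Then $w=\rho+\beta^ec+w'$ and $z=\rho+\beta^ec'+z'$, where $\rho$ is a multiple of $\beta^{e+1}$, $0\leq c'<c<\beta$, and $w',z'<\beta^e$. So $z+\beta^e=\rho+\beta^e(c'+1)\leq w$ and $z+\beta^{e+1}=\rho+\beta^{e+1}>w$. Hence $e=\delta(w,z)$, and the first two claims follow. The last position of $\tau(w,z)$ is $e$, and $z+\beta^{e'}=\tau(w,z)+\beta^{e'}$ for $e'>e$.
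\end{proof}

Fix $1\leq\alpha<\beta$, and put $\alpha_0=\alpha$ and $\alpha_{k+1}=\beta^{\alpha_k}$. For a set $J$ of ordinals, let $J^z=\bigcup_{e\in J}I_e(z)$.

\begin{definition}
For $\alpha_k>v_1\geq\cdots\geq v_k$, define $\mathcal P(v_1,\ldots,v_k)$ as follows.
\begin{itemize}
\item If $k=1$, it consists of $\{v_1\}$ and the intervals $I_e(v_1)$ for $e<\alpha$.
\item If $k\geq2$ and $v_{k-1}=v_k$, it consists of the single interval $[v_k,\alpha_k)$.
\item Otherwise it consists of the sets $J^{v_k}$ for $J\in\mathcal P(\delta(v_1,v_k),\ldots,\delta(v_{k-1},v_k))$.
\end{itemize}
For $u<\alpha_k$, let $J(u;v_1,\ldots,v_k)$ be the member containing $u$, or $\emptyset$ if there is none.
\end{definition}

\begin{lemma}\label{lem:partition}
$\mathcal P(v_1,\ldots,v_k)$ is a partition of some $[a,\alpha_k)$, with $a\geq v_k$, into nonempty intervals, and the lowest interval contains $v_1$.
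\end{lemma}
\begin{proof}
By induction on $k$, since $u\mapsto\delta(u,v_k)$ is a nondecreasing map from $(v_k,\alpha_k)$ onto $\alpha_{k-1}$, and $J^{v_k}$ is the preimage of $J$.
\end{proof}

\subsection{Systems without Exchanges}

Let $k=d-1\geq1$, and fix finite sets $Q_1\subseteq Q_2\subseteq\cdots\subseteq\alpha_k$. Suppose $o$ is a labeling of a finite set $X$ from these sets. On the countable set of nonempty intervals of $\alpha_k$, with counting measure, define
\begin{equation}\label{eq:system}
f_{n_1,\ldots,n_k}=1_{\mathcal P(o(n_1),\ldots,o(n_k))},\qquad g_p=1_{\{J\,\mid\,o(p)\in J\}}.
\end{equation}
The product is the indicator of the single point $J(o(p);o(n_1),\ldots,o(n_k))$, or is $0$ if that set is empty. By Lemma \ref{lem:partition},
\begin{equation}\label{eq:detect}
\int f_sg_p=1\text{ if }p<\min s,\qquad\int f_sg_p=0\text{ if }p>\max s.
\end{equation}
So no tuple is $1$-exchanging.

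Put $R_0=\emptyset$ and $R_m=\bigcup_{v\in Q_m}S(v)$. Let $\theta_m<\beta$ be the largest of $\alpha$ and the order types of the sets $P(w)$ for $w\in R_m$.

\begin{lemma}\label{lem:regimes}
The jump sets, for all $\epsilon>0$, of all lines with base at most $m$ in all the systems \eqref{eq:system} form a family of height at most $1+\theta_m+1$.
\end{lemma}
\begin{proof}
Along a line, exactly one entry of the list $(u;v_1,\ldots,v_k)$ varies, and it decreases as the index increases. We divide its range into consecutive \emph{regimes}, on each of which $J=J(u;v_1,\ldots,v_k)$ is constant. We number the regimes in increasing order by ordinals below $1+\theta_m+1$, in such a way that only finitely many numbers are possible at a given index $b$. A jump must pass from one regime to a lower one, so these numbers label every jump set.

Call a list with $k\geq2$ \emph{reducible} if $u>v_k$ and $v_{k-1}>v_k$. Its \emph{reduction} is obtained by deleting $v_k$ and applying $\delta(\cdot,v_k)$ to the other entries. If the reduction has value $J'$, the list has value $(J')^{v_k}$. An irreducible list with $k\geq2$ has value $[v_k,\alpha_k)$ if $u\geq v_{k-1}=v_k$, and $\emptyset$ otherwise. Reduction preserves weak inequalities between entries, and replaces each entry $v$ by a member of $S(v)$.

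\emph{Case 1: $u$ varies below $v_1$.} By Lemma \ref{lem:partition} there are at most two regimes, where $J$ is empty and where it is the lowest interval.

\emph{Case 2: $u$ varies above $v_1$.} Reduce as long as possible. Whether we can continue does not depend on $u$. If we stop with $k\geq2$, then $J$ is constant. Otherwise $J$ is a function of $J(u';v')$, where $v'$ is fixed and $u'\geq v'$ is nondecreasing in $u$. Use the number $0$ if $u'=v'$, and $1+\delta(u',v')$ otherwise. At the index $b$ we have $\delta(u',v')\in\alpha\cap R_b$.

\emph{Case 3: $v_j$ varies.} Reduce until $v_j$ is the last entry. Whether we can continue does not depend on $v_j$, except in the final reduction, where its reduced value must exceed that of $v_{j+1}$. The values for which this fails form an initial part of the range, possibly empty, on which $J$ is constant. This is regime $0$. On the rest of the range, $J$ is either constant, which gives one more regime, or a function of
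\begin{equation}\label{eq:last}
J(u';v_1',\ldots,v_{j-1}',z),
\end{equation}
where the primed entries are fixed and $z\in S(v_j)$ is nondecreasing in $v_j$. Put $w=v'_{j-1}$ if $j\geq2$, and $w=u'$ if $j=1$.

If $j=1$ and $v_1>u$ along the line, then $z\geq w$. The value \eqref{eq:last} is $\{w\}$ for $z=w$ and $\emptyset$ for $z>w$, so there are at most three regimes in all.

In the remaining situations $z\leq w$, and $w$ comes from an entry whose index is less than the moving one. Hence $w\in R_m$. We claim that for $z<w$ the value \eqref{eq:last} depends only on $\tau(w,z)$. Let $e=\delta(w,z)$. By Lemma \ref{lem:digits}, it suffices to recover the value from $e$ and the intervals $I_{e'}(z)$ with $e'\geq e$. If $j=1$, the value is $I_e(z)$. If $j\geq2$, these intervals determine the ordinals $\delta(v_i',z)\geq e$, and so the partition $\mathcal P(\delta(v_1',z),\ldots,\delta(v_{j-1}',z))$. Its members contain no ordinal below $e$, by Lemma \ref{lem:partition}. So the same intervals determine $\mathcal P(v_1',\ldots,v_{j-1}',z)$, which proves the claim.

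After regime $0$ we may therefore take one regime for each element of $P(w)$, in order, and a last one for $z=w$. The number used at the index $b$ is determined by $w\in R_m$ and $z\in R_b$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $d\geq2$ and $\gamma<\beta_d$ there is a $\beta$-uniform class $\mathfrak C$ of systems with $d$ indices such that $\mathcal B_1(\mathfrak C)$ has height at least $\gamma$. The systems have two factors, with $d-1$ indices and one index, and take only the values $0$ and $1$.
\end{theorem}
\begin{proof}
By continuity of ordinal exponentiation, we can choose $\alpha<\beta$ with $\alpha_k\geq\gamma$. Choose the $Q_x$ to have union $\alpha_k$, and let $\mathfrak C$ consist of the systems \eqref{eq:system}. By Lemma \ref{lem:regimes} this class is $\beta$-uniform, and by \eqref{eq:detect} every labeled set is in $\mathcal B_1(\mathfrak C)$. A labeled set can be extended by an element with any smaller label, so its rank is at least its last label. Hence the root has rank at least $\alpha_k$.
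\end{proof}

Only finitely many points matter in each system \eqref{eq:system}. We may give each of them a small mass $t$, multiply both factors by $t^{-1/2}$, and put the remaining mass on a point where all the functions vanish. So the examples can also be realized on probability spaces, with factors of arbitrarily small $L^1$ norm.

\section{Quantitative Bounds}\label{sec:bounds}

\subsection{Fast Growing Functions}

Now take $\beta=\omega$, so that $\omega_1=\omega$, $\omega_2=\omega^\omega$, and so on. For ordinals below $\varepsilon_0$ in Cantor normal form, put $(\gamma+1)[x]=\gamma$ and
\[(\gamma+\omega^{e+1})[x]=\gamma+\omega^e(x+1),\qquad(\gamma+\omega^\lambda)[x]=\gamma+\omega^{\lambda[x]}\]
for limits $\lambda$. The Hardy functions are given by $H_0(x)=x$, $H_{\gamma+1}(x)=H_\gamma(x+1)$, and $H_\lambda(x)=H_{\lambda[x]}(x)$. The function $H_{\omega^\omega}$ is a version of the Ackermann function. Let $\mc(\gamma)$ be the largest digit of any member of $S(\gamma)$, with $\mc(0)=0$. We use the following standard facts \cite{KS,BCW,FW}.
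\begin{itemize}
\item[(H1)] $H_\gamma$ is increasing, and $H_\gamma(x)>x$ for $\gamma>0$. If $\gamma'\leq\gamma$ and $\mc(\gamma')\leq x$, then $H_{\gamma'}(x)\leq H_\gamma(x)$.
\item[(H2)] If $\gamma$ is a multiple of $\omega^c$, then $H_{\gamma+\omega^c}=H_\gamma\circ H_{\omega^c}$.
\item[(H3)] For finite $c$, $H_{\omega^c}$ is primitive recursive. Every primitive recursive function is bounded on $\N$ by one of these.
\item[(H4)] For $d\geq2$, $H_{\omega_d}$ eventually dominates every provably total computable function of $\mathrm{I}\Sigma_{d-1}$. The function $x\mapsto H_{\omega_{x+1}}(x)$ does the same for Peano arithmetic.
\end{itemize}

Let $\mathfrak C_{d,V}$ be the class of systems with $d$ indices in which, for all $m$ and all integers $E\geq1$, the $1/E$-jump sets of lines with base $m$ have at most $V(m+E)^2$ elements. This class is $\omega$-uniform. By Theorem \ref{thm:upper} and Lemma \ref{lem:rank}, there is a least $N=N_d(V,D)$ such that each of its systems on $\{1,\ldots,N\}$ has a $1/D$-exchanging tuple. In particular, $\mathrm{FE}_d$ is true.

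\begin{theorem}\label{thm:numeric}
For each $d\geq2$ there is a primitive recursive function $u_d$ such that, for all positive integers $V,D,n$,
\[N_d(V,D)\leq H_{\omega_d}(u_d(V+D))\qquad\text{and}\qquad N_d(n+4,1)>H_{\omega_d}(n)-n.\]
\end{theorem}
\begin{proof}
For the upper bound, note that the members of $\mathcal J_m$ have at most $4Vm^2$ elements, and so can be labeled by counting down. The proof of Theorem \ref{thm:upper} builds all its labels from countdowns, using the explicit formulas of Lemma \ref{lem:calc} and the Ramsey numbers of Lemma \ref{lem:hilbert}. For fixed $d$, the resulting finite sets $Q_x$ are therefore primitive recursive in $V,D,x$. So there is a nondecreasing primitive recursive $q$ such that, if $N<N_d(V,D)$, there are ordinals
\[\omega_d>o(1)>\cdots>o(N)\quad\text{with}\quad\mc(o(x))\leq q(V+D+x).\]

Choose $c$ so that $g=H_{\omega^c}$ satisfies $g(y)\geq y+q(y)$. Put $n_0=V+D+c+1$ and $n_{x+1}=g(n_x)$. Put $\gamma_0=\omega_d$ and $\gamma_x=\omega^c\cdot o(x)$. For $0\leq x<N$ we have $\gamma_{x+1}+\omega^c\leq\gamma_x$ and
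\[\mc(\gamma_{x+1}+\omega^c)\leq q(V+D+x+1)+c+1\leq n_{x+1}.\]
By (H2) and (H1),
\[H_{\gamma_{x+1}}(n_{x+2})=H_{\gamma_{x+1}+\omega^c}(n_{x+1})\leq H_{\gamma_x}(n_{x+1}).\]
Hence $N<n_{N+1}\leq H_{\omega_d}(n_1)$, and we may take $u_d(y)=g(y+c+1)$.

For the lower bound, start again from $\gamma_0=\omega_d$, and put $\gamma_{i+1}=\gamma_i[n+i]$ until $\gamma_N=0$. Since $H_\gamma(x)\leq H_{\gamma[x]}(x+1)$, we have $H_{\omega_d}(n)\leq n+N$. With $\alpha=n+2$ we have $\gamma_1<\alpha_{d-1}$. Form the system \eqref{eq:system} on $\{1,\ldots,N\}$ with $o(i)=\gamma_i$ and $Q_m=\{\gamma_i\mid1\leq i\leq\min\{m,N\}\}$.

The largest digit sum of a member of $S(\gamma_1)$ is $n+1$. Passing from $\gamma$ to $\gamma[x]$ raises this quantity by at most $x$, by induction on the definition of $\gamma[x]$. So $\theta_m\leq\max\{n+2,m(n+m)\}$. By Lemma \ref{lem:regimes}, a jump set of a line with base $m$ has at most
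\[\theta_m+2\leq(n+4)(m+1)^2\]
elements. Thus the system is in $\mathfrak C_{d,n+4}$, and \eqref{eq:detect} gives $N_d(n+4,1)>N$.
\end{proof}

\subsection{Unprovability}

To read $\mathrm{FE}_d$ as a sentence of arithmetic, restrict it to $\epsilon=1$ and to functions with values in $\{0,1\}$ on a set of $N^d$ points with counting measure. The hypothesis is automatic for $E>N$, so whether a given $N$ works is a primitive recursive question. The sentence is therefore $\Pi_2$, and it is a consequence of the unrestricted statement.

\begin{theorem}
For each $d\geq2$, the sentence $\mathrm{FE}_d$ is true but not provable in $\mathrm{I}\Sigma_{d-1}$. The sentence $\forall d\geq2\ \mathrm{FE}_d$ is true but not provable in Peano arithmetic.
\end{theorem}
\begin{proof}
We have already seen that the sentences are true. Let $N^*(d,V)$ be the least witness. Take the system used for the lower bound in Theorem \ref{thm:numeric}. For any $N'\leq N$, restrict it to $\{1,\ldots,N'\}$ and to the at most $(N')^d$ points where some product is nonzero, adding points where all functions vanish if necessary. By \eqref{eq:detect}, $N'$ is not a witness. Therefore
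\[n+N^*(d,n+4)>H_{\omega_d}(n).\]
If $\mathrm{I}\Sigma_{d-1}$ proved $\mathrm{FE}_d$, the left side would be a provably total computable function of $n$ in that theory, contrary to (H4). For Peano arithmetic, take $d=n+1$ and apply (H4) again.
\end{proof}

\end{document}
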